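\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\PP}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\res}{res}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}

\title{Fundamental polyhedra for Deligne--Mostow lattices with three fold symmetry and for exceptional reflection lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
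\maketitle

\begin{abstract}
Pasquinelli built fundamental polyhedra for the 39 Deligne--Mostow lattices in $PU(2,1)$ with three fold symmetry. These lattices come from the reflection groups of types $A_3$ and $B_3$. We give one construction, in terms of noncrossing partitions, which produces a fundamental polyhedron for each of them and also for twenty Couwenberg--Heckman--Looijenga lattices of exceptional type. Seven of the latter lie in $PU(3,1)$. One of these is Deraux's non-arithmetic lattice, which is not commensurable to any Deligne--Mostow lattice.
\end{abstract}

\section{Introduction}

Complex hyperbolic space has no totally geodesic real hypersurfaces. The sides of a fundamental polyhedron must therefore be chosen, and it is hard to control how they meet.

After Mostow's work \cite{Mos80}, simpler polyhedra for some of the lattices of Deligne and Mostow \cite{DM86,Mos86} were found by Deraux, Falbel and Paupert \cite{DFP05}, by Parker \cite{Par06} and by Boadi and Parker \cite{BP15}. The last two papers use Thurston's cone metrics \cite{Thu98}. By the same method, Pasquinelli \cite{Pas16} obtained a fundamental polyhedron and a presentation for all 39 lattices with three fold symmetry, and then treated the other Deligne--Mostow lattices in $PU(2,1)$ \cite{Pas19}. Deraux, Parker and Paupert \cite{DPP16,DPP21} built polyhedra for many further lattices in $PU(2,1)$, with computer assistance.

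Couwenberg, Heckman and Looijenga \cite{CHL05} attach lattices to finite reflection groups $W$. The lattices of \cite{Pas16} belong to the types $A_3$ and $B_3$. For exceptional $W$ the construction makes no use of cone metrics, and it gives lattices in higher dimensions too. Deraux \cite{Der20a} proved that one of these, a lattice in $PU(3,1)$ attached to the Shephard--Todd group $G_{29}$, is non-arithmetic and is not commensurable to any Deligne--Mostow lattice. Presentations and covolumes are known in this dimension \cite{Der20b}. To our knowledge, no fundamental domain has been given.

In this paper we extend the main theorem of \cite{Pas16} by letting $W$ vary. Theorem \ref{main} gives a fundamental polyhedron, its side pairings and the resulting presentation for
\begin{itemize}
\item the lattices of types $A_n$ and $B_n$ described in Section \ref{list}, among them the 39 of \cite{Pas16};
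\item the thirteen lattices in $PU(2,1)$ of types $H_3$, $G_{24}$ and $G_{27}$;
\item seven lattices in $PU(3,1)$, of types $F_4$, $H_4$ and $G_{29}$.
\end{itemize}
The last item is the main new case. The list contains every non-arithmetic lattice of exceptional type in \cite{CHL05}. Some arithmetic ones are not covered; they are named in Section \ref{known}. Unlike \cite{Pas16}, we use the known fact that the groups are lattices and do not prove it again.

The polyhedron is defined as follows. We split a Coxeter element of $W$ into two irreducible factors, then split the factors, and so on. Each factor gives a positive semidefinite Hermitian form. We add a positive combination of these forms to the form of signature $(n-1,1)$, so that the sum is singular, and take its kernel. These kernels sweep out a simplex, and the polyhedron is the union of the simplices. Whether they fit together without folding depends on one inequality, which says that certain triangles have positive area. Granted this inequality, the proof is the same in every type and dimension.

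Several ingredients come from elsewhere. The combinatorics is that of Bessis' dual braid monoid \cite{Bes03,Bes15}, and the pattern of adjacent tiles is modelled on Bestvina's complex \cite{Bst99}. In dimension two the sides are indexed as in the algorithm of \cite{DPP21}. The linear algebra is that of Wall forms \cite{Wal59,BW02}. Our simplices are a variant of barycentric simplices \cite{LS06}, and the inequality is an analogue of Tutte's theorem on spring embeddings \cite{Tut63}.

Sections \ref{space} and \ref{list} introduce the groups. Section \ref{poly} constructs the polyhedron and proves the inequality. Section \ref{mainthm} contains the main theorem, and Section \ref{known} compares it with earlier work.

\section{Complex hyperbolic space}\label{space}

\subsection{Noncrossing partitions}

Let $V=\C^n$, $n\ge3$, with a positive definite Hermitian product $(x,z)$, linear in $z$. Let $W\subset U(V)$ be a finite irreducible group generated by $n$ reflections of order two, with degrees $d_1\le\dots\le d_n=h$. Fix a Coxeter element $c$, that is, an element with a regular eigenvector of eigenvalue $e^{2\pi i/h}$. Its eigenvalues are the numbers $e^{2\pi i(1-d_j)/h}$.

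Put $M(w)=(1-w)V$, $\rk w=\dim M(w)$ and $w^c=c^{-1}wc$. Let $\cP$ be the set of products of consecutive terms in the expressions of $c$ as a product of $n$ reflections. An identity $w=w_1\cdots w_m$ in $\cP$ is a \emph{factorisation} if the ranks add up, and we then write $w_i\le w$. We use the following facts \cite{Bes03,Bes15,Rip10}.
\begin{itemize}
\item[(N1)] For a factorisation, $M(w)=\bigoplus M(w_i)$. The Hurwitz move $(u,v)\mapsto(v,v^{-1}uv)$ on adjacent factors, and its inverse, give new factorisations. These moves are transitive on the factorisations of $w$ into reflections.
\item[(N2)] Every $w\in\cP$ is a Coxeter element of a parabolic subgroup, which is generated by the reflections in any factorisation of $w$ into reflections.
\item[(N3)] The braid group $\mathcal B$ of $W$ is generated by $\cP$, with one relation $w=uv$ for each factorisation.
\end{itemize}
Two factors commute exactly when their spaces $M$ are orthogonal. We call $w$ \emph{irreducible} if its parabolic subgroup is irreducible.

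In type $B_n$ we allow one more parameter $\chi\in(0,\pi)$. We let $\mathcal B$ act on $V$ by sending its standard generators to $\operatorname{diag}(e^{2i\chi},1,\dots,1)$ and to the transpositions of adjacent coordinates. We keep the same set $\cP\subset\mathcal B$, and define $M(w)$ by this action. For $\chi=\pi/2$ it is the action of $W$. Since $1-c$ is always invertible, (N1) remains true.

For irreducible $w$, write its eigenvalues on $M(w)$ as $e^{2i\theta}$ with $0<\theta<\pi$, and let $\phi_w$ be the least $\theta$. Let $e_w$ be the order of $w$ on $\PP M(w)$. The element $w^{e_w}$ commutes in $\mathcal B$ with every $u\le w$.

\subsection{The Hermitian form and its isometries}

The Wall form $S(x,z)=(x,(1-c)^{-1}z)$ satisfies $S(x,z)+\overline{S(z,x)}=(x,z)$. Let $c=uv$ be a factorisation. If $(1-c)y\in M(u)$, then the identity $1-c=(1-u)v+(1-v)$ gives $vy=y$. Hence
\begin{equation}\label{wall}
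S(M(v),M(u))=0,\qquad S(x,(1-u)y)=(x,y)\quad\text{for }x\in M(u),\ y\in V.
\end{equation}
So $S$ restricts on $M(u)$ to the Wall form of $u$, and $S$ is block upper triangular for every factorisation.

Fix $0<\psi<\pi/2$, put $\lambda=e^{i\psi}$, and define
\[
Q(x,z)=\lambda S(x,z)+\bar\lambda\,\overline{S(z,x)} .
\]
On a unit eigenvector of $w$ in $M(w)$ with eigenvalue $e^{2i\theta}$, the form $Q$ takes the value $\sin(\theta-\psi)/\sin\theta$. We always assume that $Q$ has signature $(n-1,1)$, and in type $B_n$ that $\psi<\chi$. Then $Q$ is positive on the roots of the reflections in $\cP$. Our model of complex hyperbolic space, of dimension $n-1$, is
\[
\B=\{[z]\in\PP V: Q(z,z)<0\}.
\]

For $u\in\cP$ put $R_uz=z-x$, where $x\in M(u)$ is determined by
\[
\lambda S(m,x)=Q(m,z)\quad\text{for all }m\in M(u).
\]

\begin{lemma}\label{R}
The map $u\mapsto R_u$ defines a representation of $\mathcal B$ preserving $Q$. The map $R_u$ fixes the $Q$-orthogonal space of $M(u)$, and $(1-R_u)V=M(u)$. If $c=uv$, then $R_u=\bar\lambda^2u$ on $M(u)$ and $R_u=u$ on $M(v)$.
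\end{lemma}

\begin{proof}
We have $2\re Q(x,z)=2\re\lambda S(x,x)=Q(x,x)$, so $R_u$ preserves $Q$. Let $uv\in\cP$ be a factorisation. Write $R_vz=z-x_v$ and $R_uR_vz=z-x_v-x_u$. By triangularity, $x_u+x_v$ satisfies the equation defining $R_{uv}$, both for $m\in M(u)$ and for $m\in M(v)$. So $R_{uv}=R_uR_v$, and (N3) applies. The second claim holds because $Q$ is nondegenerate.

For the last claim, take $m\in M(u)$. By \eqref{wall}, $Q(m,z)=\lambda S(m,(1-u)z)$ if $z\in M(v)$, and $Q(m,z)=\lambda S(m,z)-\bar\lambda S(m,uz)$ if $z\in M(u)$.
\end{proof}

Let $\Gamma\subset PU(Q)$ be the image of $\mathcal B$. For a reflection $a$, the map $R_a$ is a complex reflection of angle $2(\phi_a-\psi)$, which we write as $2\pi/p_a$. Now let $w$ be irreducible of rank $n-1$, with $\phi_w<\psi$. Then the hyperplane $\PP M(w)$ meets $\B$, and $R_w^{e_w}$ is a complex reflection in it, of angle
\begin{equation}\label{ldef}
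2\pi/l_w=2e_w(\psi-\phi_w).
\end{equation}

\section{The lattices}\label{list}

Let $p\ge3$ be an integer, and put $\kappa=\frac12-\frac1p$ and $\psi=\pi\kappa$. In type $B_n$ let $k\ge2$ be another integer, and put $\chi=\psi+\pi/k$. Then each $p_a$ equals $p$ or $k$.

The group $\Gamma$ is the holonomy group of \cite{CHL05}. Indeed, both representations of $\mathcal B$ depend analytically on the parameters, send reflections to complex reflections with the same eigenvalues, and specialise to the natural representation of $W$. Since $H^1(W,\operatorname{End}V)=0$, such a deformation is locally unique up to conjugacy. So the characters agree for all parameters, and our representation is irreducible.

In types $A_n$ and $B_n$ we get the Deligne--Mostow groups with weights
\[
\big(\kappa^{(n+1)},\,2-(n+1)\kappa\big)\qquad\text{and}\qquad
\big(\kappa^{(n)},\,1-\kappa-\tfrac1k,\,1+\tfrac1k-(n-1)\kappa\big),
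\]
where the superscript is a multiplicity. Here $1/l_w=n\kappa-1$ for $w$ of type $A_{n-1}$, and $1/l_w=(n-2)\kappa-1/k$ for $w$ of type $B_{n-1}$. We take all the cases in which $Q$ has signature $(n-1,1)$ and the positive $l_w$ are integers. This is Mostow's condition $\Sigma$INT, so these groups are lattices \cite{Mos86}.

The exceptional groups that we consider are in Table \ref{tab}. They are lattices by \cite{CHL05}, and all their positive $l_w$ are integers.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|l|l|}
\hline
$W$ & $\dim\B$ & $p$ & irreducible $w$ of rank $n-1$, with $1/l_w$\\
\hline
$H_3$ & 2 & $3,4,5,10$ & $A_2:\frac12-\frac3p,\quad I_2(5):\frac32-\frac5p$\\
$G_{24}$ & 2 & $3,4,5,6,8,12$ & $A_2:\frac12-\frac3p,\quad B_2:\frac12-\frac2p$\\
$G_{27}$ & 2 & $3,4,5$ & $A_2$, $B_2$, $I_2(5)$ as above\\
\hline
$F_4$ & 3 & $3,4,6$ & $B_3:1-\frac3p$\\
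$H_4$ & 3 & $3,5$ & $A_3:1-\frac4p,\quad H_3:2-\frac5p$\\
$G_{29}$ & 3 & $3,4$ & $A_3$, $B_3$ as above,\quad $G(4,4,3):3-\frac8p$\\
\hline
\end{tabular}
\caption{The exceptional lattices. Deraux's lattice is $G_{29}$ with $p=3$.}\label{tab}
\end{table}

\section{The polyhedron}\label{poly}

In this section the parameters are real, and $\Gamma$ need not be discrete.

\subsection{Trees and cells}

A \emph{splitting} of an irreducible $w$ is a factorisation $w=uv$ into two irreducible elements. A \emph{tree} of $w$ is obtained by splitting $w$, then splitting the factors, and so on, until only reflections remain. We regard it as the set of the $2\rk w-1$ elements that occur. These are its \emph{nodes}, and the reflections among them are its \emph{leaves}. Trees are trees of $c$ unless we say otherwise.

\begin{lemma}\label{order}
Let $w=w_1\cdots w_m$, $m\ge2$, be a factorisation of an irreducible element into irreducible ones. Then $w$ has splittings whose factors are products of the $w_i$. There are exactly two if $m=3$, and at most four if $m=4$. Any two are joined by a chain in which consecutive splittings come from a common factorisation into three irreducible products of the $w_i$.
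\end{lemma}

\begin{proof}
Consider the partial order generated by $i\prec j$ whenever $i<j$ and $w_i,w_j$ do not commute. By \eqref{wall}, its linear extensions are the reorderings which are again factorisations of $w$. The cone $\{x\in\R^m:x_i\le x_j\text{ for }i\prec j\}$, taken modulo constants, is pointed of dimension $m-1$. Its faces correspond to the partitions into connected parts with acyclic quotient \cite{Sta86}. So its rays are the splittings, and its two-dimensional faces are the factorisations into three irreducible products. The graph of a polytope is connected. For $m=4$ the number of rays equals the number of covering relations, which is at most four.
\end{proof}

From now on we write $y=(1-c)^{-1}z$ and
\[
q_w(z)=|(1-w)y|^2\qquad(w\in\cP).
\]
In particular $q_c(z)=|z|^2$. Let $\cC(w)$ be the complex of cones consisting of the formal sums $T=\sum t_u[u]$, $t_u\ge0$, supported in some tree of $w$. Put $\cC=\cC(c)$. We also write $T$ for the Hermitian form $\sum t_uq_u$.

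The form $Q+T$ has at least $n-1$ positive eigenvalues. We call $T$ \emph{critical} if $Q+T$ is singular. Then $Q+T$ is positive semidefinite, and its kernel is a line on which $Q=-T$ is negative. This line is a point $z(T)\in\B$. A ray of $\cC$ contains a critical element if and only if $Q$ is positive definite on the kernel of its forms. That element is then unique and depends continuously on the ray.

\begin{defin}
The polyhedron is
\[
D=\{z(T): T\in\cC\text{ critical},\ t_c>0\}.
\]
For a subset $N$ of a tree, the \emph{cell} $U_N$ is the set of points $z(T)$ for which $T$ has support $N$. It is a \emph{chamber} if $|N|=2n-1$ and a \emph{panel} if $|N|=2n-2$. For a splitting $c=uv$, the \emph{side} $\cS(u,v)$ is the set of points $z(T)$ with $t_c=0$ and $T$ supported in a tree that begins with this splitting.
\end{defin}

Explicitly, $z(T)$ is the solution of
\begin{equation}\label{ground}
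\Delta y+\sum t_w(2-w-w^{-1})y=0,\qquad \Delta=\lambda(1-c^{-1})+\bar\lambda(1-c).
\end{equation}

\subsection{Useful inequalities}

For a splitting $w=uv$ put
\[
\area(u,v)=\im\big(u(1-v)y,\,(1-u)y\big)=\im\big((y,wy)-(y,uy)-(y,vy)\big).
\]
Up to a constant factor, this is the symplectic area of the triangle with vertices $y$, $uy$ and $wy$. We need the following property.
\begin{itemize}
\item[(P)] If a critical $T$ is supported in a tree, then $\area(u,v)>0$ at $z(T)$ for every splitting $(u,v)$ of that tree.
\end{itemize}

\begin{prop}\label{pos}
Property \textup{(P)} holds in types $A_n$, $B_n$, $H_3$, $G_{24}$, $G_{27}$, $F_4$ and $H_4$. It holds in type $G_{29}$ when $\psi\le\pi/4$.
\end{prop}

We first choose coordinates. Let $c=a_1\cdots a_n$ be the factorisation given by the leaves, and put $g_i=a_1\cdots a_{i-1}$. The reflections $g_ia_ig_i^{-1}$, read in reverse order, form a factorisation $c=b_1\cdots b_n$. Let $\beta_i$ be a root of $b_i$ with $|\beta_i|^2=2$. Write
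\[
s_{ij}=(\beta_i,\beta_j),\qquad z=\sum\zeta_i\beta_i,\qquad z_I=\sum_{i\in I}\zeta_i\beta_i .
\]
Since $z=\sum g_i(1-a_i)y$, each node $w$ corresponds to an interval $I$ with $q_w(z)=|z_I|^2$. The roots in $I$ have a connected non-orthogonality graph. A splitting corresponds to $I=I'\cup I''$, with $I'$ before $I''$, and its area is $\im(z_{I'},z_{I''})$.

Let $H$ be the matrix of $Q+T$, and put $\lambda_I=\lambda+\sum_{J\supseteq I}t_J$. For $i<j$ we have $H_{ij}=\lambda_Is_{ij}$, where $I$ is the smallest node containing $i$ and $j$. The diagonal entries $d_i$ are positive. If $b_i$ has order two, then $d_i\ge2\re\lambda_I$ for every node $I\ni i$.

A principal submatrix $H[J]$ is positive definite unless $z$ is supported in $J$. So if $z_I\neq0$, we can eliminate the indices outside $I$. The Schur complement $\tilde H=H[I]-\Theta$ is positive semidefinite, with kernel $\C z_I$. If $z_{I'}$ and $z_{I''}$ are both nonzero, then
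\begin{equation}\label{neg}
\lambda_I\,(z_{I'},z_{I''})-\Theta(z_{I'},z_{I''})=-\tilde H(z_{I'},z_{I'})<0 .
\end{equation}
At the top node $\Theta=0$. There the area is positive as soon as both parts of $z$ are nonzero, because $\im\lambda_I=\sin\psi>0$.

\begin{proof}[Proof in types $A_n$ and $B_n$]
Use the standard coordinates $x(j)$. Each root involves two coordinates, except that in type $B_n$ exactly one root involves a single coordinate. The roots form a basis, so they are the edges of a spanning tree on the coordinates, with one loop added in type $B_n$.

A node $I$ spans a subtree, and the subtrees of $I'$ and $I''$ share one vertex $j_0$. The roots outside $I$ fall into mutually orthogonal groups, each attached to one vertex of the subtree. Hence $\Theta(x,x')=\sum_j\gamma_j\overline{x(j)}x'(j)$ with $\gamma_j$ real. Between $I'$ and $I''$ we get
\[
\tilde H(x,x')=(\lambda_I-\gamma_{j_0})\,\overline{x(j_0)}\,x'(j_0).
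\]

We show by induction on $I$ that if $z_I\ne0$, then $z_I(j)\ne0$ at every vertex of the subtree, both parts of $z_I$ are nonzero, and the area at $I$ is positive. Suppose, say, that $z_{I'}\neq0$. Then $z_{I'}(j_0)\ne0$, so $z_{I'}$ is not in the kernel of $\tilde H$, and $z_{I''}\ne0$. By \eqref{neg} the area is positive. In particular $z_{I'}(j_0)+z_{I''}(j_0)\neq0$, which completes the induction. Starting from the top node, we find that every $z_I$ is nonzero.
\end{proof}

For the exceptional types put $\{x,x',x''\}=\im\big((x,x')(x',x'')(x'',x)\big)$, which is invariant under cyclic permutations. When $n=4$, define a linear function of $2\times2$ Hermitian matrices by
\[
\cN(Y)=\im\sum_{i,j\in\{1,2\}}Y_{ij}\,s_{j3}s_{34}s_{4i} .
\]
Thus $\cN(xx^*)=\{x,\beta_3,\beta_4\}$ for $x$ in the span of $\beta_1,\beta_2$.

\begin{lemma}\label{ineq}
Let $W$ be one of the groups of Table \ref{tab}.
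\begin{enumerate}
\item[(a)] If $i<j<k$, then $\{\beta_i,\beta_j,\beta_k\}\ge0$.
\item[(b)] Let $x\in\C\beta_i$ and $x'\in\C\beta_{i+1}$ satisfy $\im(x,x')>0$. If another $\beta_k$ is orthogonal to $x+x'$, then it is orthogonal to both $x$ and $x'$.
\item[(c)] Let $n=4$, and let $K=\left(\begin{smallmatrix}\delta_1&\nu s_{12}\\ \bar\nu s_{21}&\delta_2\end{smallmatrix}\right)$ with $\delta_1,\delta_2$ real and $\re\nu,\im\nu\ge0$. In type $G_{29}$ assume that $\delta_1\ge\re\nu$ and $\delta_2\ge2\re\nu$. Then $\cN(\adj K)\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The number equals $-\im\operatorname{tr}(b_ib_jb_k)$. By (N2) it vanishes unless $b_ib_jb_k$ is a Coxeter element of $G(4,4,3)$, $G_{24}$ or $G_{27}$. The eigenvalues are then $e^{2\pi i r}$, with $r$ running over $(1,5,6)/8$, $(1,9,11)/14$ or $(1,19,25)/30$. In each case their sum has negative imaginary part.

(b) We have $0\le\{x,x',\beta_k\}=-|(x',\beta_k)|^2\im(x,x')$.

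(c) Put $n_i=\{\beta_i,\beta_3,\beta_4\}\ge0$ and $U=s_{12}(s_{24}s_{43}s_{31}-s_{23}s_{34}s_{41})$. Then
\[
\cN(\adj K)=\delta_2n_1+\delta_1n_2+\re\nu\,\im U+\im\nu\,\re U .
\]
In the real types $n_1=n_2=\im U=0$. In type $G_{29}$ we have $|s_{12}|^2\le2$. Applying (a) to the root $b_1\beta_2=\beta_2-s_{12}\beta_1$ gives $|s_{12}|^2n_1+n_2+\im U\ge0$. So the first three terms have a nonnegative sum in every case.

It remains to show that $\re U\ge0$. Put $x=s_{12}s_{34}$ and $b=s_{13}s_{24}-s_{14}s_{23}$. If $x=0$ then $U=0$, and otherwise $|x|\ge1$. In our basis $S$ is unipotent and $S-S^*=S(1+c)$. Expanding the determinant of $i(S-S^*)$ gives
\[
\det(1+c)=|x|^2+|b|^2-2\re U .
\]
The eigenvalues of $c$ are the primitive twelfth roots of unity for $F_4$, and the roots of $(X^5-i)/(X-i)$ for $G_{29}$. In both cases $\det(1+c)=1$, and we are done.

For $H_4$ we have $U=xb$ and $(x-b)^2=\det(1+c)=\tau^2$, where $\tau$ is the golden ratio. By (N2), each $|s_{ij}|$ with $i\neq j$ lies in $\{0,1,\tau\}$. So $U<0$ forces $|x|=1$ and $|b|=\tau^{-1}$. Then $b_1b_2$ and $b_3b_4$ are both of type $A_2$. In each of them choose three roots with sum zero. The $3\times3$ matrix of their products has zero row and column sums. By Hurwitz moves, its entries lie in $\{0,\pm1,\pm\tau\}$. So each nonzero row is a permutation of $(1,-1,0)$ or of $(\tau,-\tau,0)$. A kind of row that occurs must occur at least twice, so only one kind occurs. Hence $b\in\mathbb Z\cup\tau^2\mathbb Z$, a contradiction.
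\end{proof}

\begin{proof}[Proof of Proposition \ref{pos} in the exceptional types]
Consider a node $I=\{i,j\}$ with $z_I\ne0$, and suppose that
\begin{equation}\label{cherry}
\im(s_{ij}\Theta_{ji})\ge0 .
\end{equation}
Then $\tilde H_{ij}/s_{ij}$ has positive imaginary part. So $\zeta_i\zeta_j\ne0$, and the area at $I$ is positive by \eqref{neg}.

There are two symmetries. Exchanging the two top intervals replaces $c$ by a conjugate and multiplies one part of $z$ by a phase. Reversing the order and conjugating replaces $c$ by its transpose, a Coxeter element of a group of the same type. Neither changes the areas below the top node. So it suffices to treat the bracketings $(1(23))$, $((12)(34))$ and $(1(2(34)))$.

\emph{Rank three.} We have $z_{23}\neq0$ because $d_1>0$. Lemma \ref{ineq}(a) gives \eqref{cherry} for $\{2,3\}$. Then $\zeta_1\ne0$ by Lemma \ref{ineq}(b), which settles the top node.

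\emph{Rank four: the node $\{3,4\}$.} Write $H_{12}=\lambda_0s_{12}$, and $H_{ij}=\lambda_is_{ij}$ for $i\le2<j$. Put $\nu=\lambda_0\lambda_2/\lambda_1$. Then $\nu=\lambda_0$ in the first bracketing, where $\lambda_1=\lambda_2$, and $\nu=\lambda_2$ in the second, where $\lambda_0=\lambda_1$.

Suppose that $z_{34}=0$. Then $\lambda_0\bar\zeta_1s_{12}\zeta_2<0$. The vectors $x_i=\bar\lambda_i\zeta_i\beta_i$ have a sum $x_1+x_2$ orthogonal to $\beta_3$ and $\beta_4$, and $(x_1,x_2)$ is a negative multiple of $1/\nu$. By Lemma \ref{ineq}(b) this contradicts irreducibility. So $z_{34}\neq0$.

Now $\im(s_{34}\Theta_{43})$ is a positive multiple of $\cN(\adj K)$, where $K$ is as in Lemma \ref{ineq}(c), with $\delta_1=d_1|\lambda_2/\lambda_1|^2$ and $\delta_2=d_2$. The only hypothesis to check is $\delta_1\ge\re\nu$, for $G_{29}$ and the second bracketing. Since $\psi\le\pi/4$ we have $|\lambda_1|^2\le2(\re\lambda_1)^2$, so $\delta_1\ge|\lambda_2|^2/\re\lambda_1\ge\re\lambda_2$. This proves \eqref{cherry}. By symmetry, the bracketing $((12)(34))$ is now finished.

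\emph{Rank four: the node $\{2,3,4\}$.} Let $r_i=(s_{i3},s_{i4})$ and $\xi=(\zeta_3,\zeta_4)^t$. Put $\cN'(Y)=\im(s_{12}\,r_2Yr_1^*)$, which is the function $\cN$ for the order $(3,4,1,2)$. It vanishes on $\adj(r_1^*r_1)$ and on $\adj(r_2^*r_2)$, and $\adj$ is linear on $2\times2$ matrices. So Lemma \ref{ineq}(c) gives
\begin{equation}\label{Nprime}
\cN'\big(\adj(H[34]-\gamma r_i^*r_i)\big)\ge0\qquad(\gamma\in\R,\ i=1,2).
\end{equation}
Eliminating the index $1$ leaves the block $K=H[34]-\gamma r_1^*r_1$ and the row $g=\lambda_2r_2-\gamma s_{21}r_1$, for some $\gamma>0$. Then $K\xi+\zeta_2g^*=0$. With $Y=\adj K$ we have
\[
\im(r_2Yg^*)=-\sin\psi\;r_2Yr_2^*-\gamma\,\cN'(Y).
\]
If $\zeta_2=0$, then $Y$ is a positive multiple of $\xi\xi^*$ and $g\xi=0$. The left side vanishes, while the right side is negative by Lemma \ref{ineq}(b) and \eqref{Nprime}. So $\zeta_2\neq0$ and $K$ is positive definite. The area is
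\[
\im(\bar\zeta_2r_2\xi)=-|\zeta_2|^2\im(r_2Yg^*)/\det K>0 .
\]

\emph{Rank four: the top node.} Suppose that $\zeta_1=0$, so that $\beta_1$ is orthogonal to $z_2+z_{34}$. By Lemma \ref{ineq}(b), $s_{12}\ne0$. Then
\[
|\zeta_2|^2\cN'(\xi\xi^*)=\{z_{34},\beta_1,z_2\}=-|(\beta_1,z_2)|^2\im(z_2,z_{34})<0 .
\]
But eliminating the index $2$ from $H[234]$ shows that $\xi$ spans the kernel of a semidefinite matrix $H[34]-\gamma'r_2^*r_2$. This contradicts \eqref{Nprime}.
\end{proof}

\subsection{Chambers and panels}

Assume (P) from now on. At a point $z(T)$ put
\[
\nabla_w=(2-w-w^{-1})y,\qquad M^0(w)=\{x\in M(w):\im(y,x)=0\}.
\]
For a splitting $w=uv$, write $x\in M^0(w)$ as $x_u+x_v$, and put $j_v(x)=\im(y,x_v)=-j_u(x)$. The component of $\nabla_w$ in $M(v)$ is $(1-v)y+(1-v^{-1})u^{-1}y$. Therefore
\begin{equation}\label{current}
j_v(\nabla_w)=\area(u,v).
\end{equation}

\begin{lemma}\label{chambers}
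On the critical elements supported in one tree, $T\mapsto z(T)$ is an embedding of a manifold with corners of dimension $2n-2$. The normal space of a cell $U_N$ is identified with $M^0(c)/\langle\nabla_w:w\in N\rangle$, and there the tangent cone of the chamber is spanned by the remaining $\nabla_w$. Every other point of $\B$ in the closure of the chamber lies on $\PP M(ca^{-1})$ for some leaf $a$.
\end{lemma}

\begin{proof}
By (P), $ay\ne y$ for each leaf $a$, so $\nabla_a$ spans $M^0(a)$. By \eqref{current} and induction, the $\nabla_u$ for the nodes $u\le w$ form a real basis of $M^0(w)$. So \eqref{ground} determines $T$ from $z(T)$.

Let $L$ be the operator in \eqref{ground}. Differentiating gives $L\dot y=-\sum\dot t_w\nabla_w$. The operator $L$ maps $V/\C y$ isomorphically onto $y^\perp$, which is a complement of $\sum t_w\nabla_w$ in $M^0(c)$. This gives the statements on tangent spaces.

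Finally, $\sum t_wq_w(z)=-Q(z,z)$. If $z(T)$ converges in $\B$ and $t_w\to\infty$, then $wy=y$ in the limit. So $ay=y$ for a leaf $a$, which means that $z\in M(ca^{-1})$.
\end{proof}

Let $N$ be a subset of a tree and let $w\in N\cup\{c\}$. The \emph{children} $w_1,\dots,w_m$ of $w$ are the maximal elements of $N$ strictly below it. The number of nodes missing between $w$ and its children is the \emph{defect}
\[
2\Big(\rk w-\sum\rk w_i\Big)+m-2 .
\]
A tree containing $N$ is obtained by filling in these nodes, independently for each $w$.

\begin{lemma}\label{flip}
Suppose that $c\in N$ and $|N|=2n-2$, and let $w$ be the node of defect one. Exactly two trees contain $N$. Let $f,f'$ be their extra nodes, and let $T$ be critical and supported in $N$. In the plane $M^0(w)/\bigoplus M^0(w_i)$, the vectors $\nabla_f$ and $\nabla_{f'}$ lie on opposite sides of $\R\nabla_w$. Moreover $\nabla_w$ is a positive combination of them, except possibly when $f$ is a reflection which does not act with order two.
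\end{lemma}

\begin{proof}
Either there are three children, with product $w$, or there is one child, of rank $\rk w-1$.

In the first case Lemma \ref{order} gives two splittings. They split off two different children $w_i$ and $w_{i'}$, leaving $f'$ and $f$ respectively. Then $w_i$ is a factor of $f$, on the same side as in $w$. By \eqref{current} and (P), the function $\im(y,x_{w_i})$ has the same strict sign on $\nabla_w$ and $\nabla_f$, and it vanishes on $\nabla_{f'}$. The same holds with the roles exchanged. This proves both claims.

In the second case $w=av=va'$, and $f,f'$ are the reflections $a,a'$. Write $a=1-\epsilon\alpha\alpha^*$, with $|\alpha|=1$ and $\epsilon=1-e^{2i\phi_a}$. Identify the plane with $M(w)/M(v)=\C\alpha$, and put $\eta=(\alpha,y)$ and $\eta'=(\alpha,vy)$. Then
\begin{equation}\label{leaf}
\nabla_a=|\epsilon|^2\eta,\qquad\nabla_{a'}=|\epsilon|^2\eta',\qquad(1-w)y=\epsilon\eta',\qquad(1-w^{-1})y=\bar\epsilon\eta .
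\end{equation}
By \eqref{current} and (P), $\im(\bar\eta\,\nabla_w)<0<\im(\bar\eta'\nabla_w)$. If $\epsilon=2$, then $2\nabla_w=\nabla_a+\nabla_{a'}$.
\end{proof}

\subsection{Sides and side pairing maps}

Let $c=uv$ be a splitting, and write $z=z_u+z_v$ with $z_u=(1-u)y$ and $z_v=u(1-v)y$. For $T$ supported in a tree beginning with $(u,v)$, the equation $(Q+T)(z,z_u)=0$ gives
\begin{equation}\label{side}
\im Q(z_v,z_u)=-t_c\area(u,v).
\end{equation}
If $t_c=0$, let $\sigma T$ be obtained from $T$ by replacing each node $w\le u$ by $w^c$.

\begin{lemma}\label{pairing}
We have $R_u^{-1}z(T)=z(\sigma T)$, so $R_u^{-1}$ maps $\cS(u,v)$ onto $\cS(v,u^c)$. Along a panel in $\cS(u,v)$, the adjacent chambers of $D$ and of $R_uD$ lie on opposite sides.
\end{lemma}

\begin{proof}
By Lemma \ref{R}, $z'=R_u^{-1}z=\lambda^2u^{-1}z_u+u^{-1}z_v$. Comparing components for the splitting $c=v\,u^c$ gives
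\[
(1-v)y'=(1-v)y,\qquad(1-u^c)y'=\lambda^2c^{-1}(1-u)y .
\]
So $q_w(z')=q_w(z)$ for $w\le v$, and $q_{w^c}(z')=q_w(z)$ for $w\le u$. Since $R_u$ preserves $Q$, the first claim follows. In $R_uD$ the components $z_u$ and $z_v$ exchange their roles in \eqref{side}, which gives the second.
\end{proof}

Also $R_c=\bar\lambda^2c$, so $R_cz(T)=z(cTc^{-1})$. Hence $R_c$ preserves $D$.

\section{Main theorem}\label{mainthm}

\begin{theo}\label{main}
Let $\Gamma$ be one of the lattices of Section \ref{list}.
\begin{enumerate}
\item[(a)] The set $D$ is open and homeomorphic to a ball, and $R_c$ acts on it with order $e_c$. The translates of $\overline D$ form a locally finite cover of $\B$, and $\gamma D\cap D=\emptyset$ for $\gamma\notin\langle R_c\rangle$.
\item[(b)] The group $\langle R_c\rangle$ permutes the chambers of $D$ freely. The union of one chamber from each orbit is a fundamental domain for $\Gamma$.
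\item[(c)] The boundary of $D$ is contained in the union of the sides and of the hyperplanes $\PP M(w)$ with $\rk w=n-1$. The side $\cS(u,v)$ lies in the quadric $\im Q(z_v,z_u)=0$, and $R_u^{-1}$ pairs it with $\cS(v,u^c)$.
\item[(d)] The group $\Gamma$ is the quotient of $\mathcal B$ by the relations
\[
a^{p_a}=1,\qquad c^{e_c}=1,\qquad w^{e_wl_w}=1 .
\]
Here $a$ runs over the reflections in $\cP$, and $w$ over the irreducible elements of rank $n-1$ with $\phi_w<\psi$.
\end{enumerate}
The same holds for any $W$ as in Section \ref{space}, provided that $\Gamma$ is a lattice, the numbers $p_a$ and $l_w$ are integers, and \textup{(P)} holds.
\end{theo}

By Proposition \ref{pos} it suffices to prove the last statement. We follow the scheme of Poincar\'e's polyhedron theorem. We do not know in advance that $D$ is embedded, so we glue abstract copies of its chambers.

\subsection{Gluing the tiles}

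Let $\hat\Gamma$ be the group presented in (d). It maps onto $\Gamma$. Consider the pairs $(g,T)$, with $g\in\hat\Gamma$ and $T\in\cC$ critical. We identify $(gc,T)$ with $(g,cTc^{-1})$, and call the set of pairs with a given $g$ a \emph{tile}. Along the side $\cS(u,v)$ we identify $(g,T)$ with $(gu,\sigma T)$. Doing this twice gives $(gc,T^c)=(g,T)$, so the panels on the sides are glued in pairs.

Let $X$ be the union of the chambers and panels of all the tiles, and put $\pi(g,T)=R_gz(T)$. By Lemmas \ref{chambers}, \ref{flip} and \ref{pairing}, $X$ is a manifold and $\pi:X\to\B$ is a local homeomorphism.

\begin{lemma}\label{conn}
The manifold $X$ is connected.
\end{lemma}

\begin{proof}
By Lemma \ref{order} and induction on the rank, the trees with a given set of leaves are connected by the exchanges of Lemma \ref{flip}. A Hurwitz move on two adjacent reflections that do not commute is also such an exchange, in a tree having their product as a node. By (N1), each tile is connected.

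It remains to see that $c$ and the factors of its splittings generate $\hat\Gamma$. Let $a$ be a reflection, and let $v_1,\dots,v_m$ be the irreducible components of $a^{-1}c$. None of them commutes with $a$, so each $cv_j^{-1}$ is irreducible. Thus each $v_j$ is a factor of a splitting, and $a=c(v_1\cdots v_m)^{-1}$.
\end{proof}

\subsection{Cusps}

\begin{lemma}\label{proper}
The translates of $\overline D$ under $\Gamma$ are locally finite.
\end{lemma}

\begin{proof}
We show that $\overline D\to\Gamma\backslash\B$ is proper. Take points $z=z(T)$, with $T$ in one tree and $|z|=1$, which converge to a null vector $z^*$. Put $\varepsilon=-Q(z,z)=\sum t_wq_w(z)$, so that $\varepsilon\to0$. The roots $\beta_i$ in the support of $z^*$ span $M(u)$ for some $u\in\cP$. For each node $w$, either $q_w$ vanishes on $M(u)$, or $q_w(z^*)>0$ and so $t_w=O(\varepsilon)$.

Since $Q+T\ge0$, it follows that $Q\ge0$ on $M(u)$. So $z^*$ is $Q$-orthogonal to $M(u)$. By Lemma \ref{R}, $z^*$ is fixed by $R_u$ and lies in the image of $1-R_u$. Hence $R_u$ is parabolic, and $z^*$ is a cusp of $\Gamma$.

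Moreover $Q(z^*,z)=-T(z^*,z)=O(\varepsilon)$, so $|Q(z^*,z)|^2/|Q(z,z)|\to0$. The points therefore enter every horoball at this cusp, and they leave every compact subset of $\Gamma\backslash\B$.
\end{proof}

Let $Z\subset\overline D$ be the union of the cells of codimension at least two and of the sets $\overline D\cap\PP M(w)$ with $\rk w=n-1$. Then $\Gamma Z$ is a closed, locally finite union of semialgebraic sets of codimension at least two. By Lemmas \ref{chambers} and \ref{proper}, $\pi$ is a covering over $\B\setminus\Gamma Z$.

The fundamental group of $\B\setminus\Gamma Z$ is normally generated by \emph{meridians}, that is, by small circles around generic points of the strata of codimension two. Here generic means outside a locally finite union of sets of codimension at least three. We shall show that every lift of a meridian is closed. This is clear when the lift stays near a point of $X$. By Lemma \ref{chambers} there remain two cases, which we treat in turn.

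\subsection{Tessellation around the cells of codimension two}

\begin{prop}\label{cells}
The chambers around a cell $U_N$ with $|N|=2n-3$ close up and wind once around it.
\end{prop}

\begin{proof}
In the normal plane each chamber is a sector of angle less than $\pi$, and consecutive sectors lie on opposite sides of their common ray. So a closed cycle has total angle a positive multiple of $2\pi$. If it can be grouped into at most four sectors of angle less than $\pi$, the total is exactly $2\pi$. We go through the possible defects.

\emph{Four chambers.} Suppose that $c\in N$ and two nodes have defect one, or that $c\notin N$ and $c$ has defect zero. Then the cycle consists of four chambers, in one tile or in two.

\emph{A node $w$ of defect two, with $c\in N$.} Assume first that all reflections act with order two. There are three possibilities.

If $w$ has four children, it has at most four splittings compatible with $N$, by Lemma \ref{order}.

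If $w$ has two children $w_1,w_2$, their ranks add up to $\rk w-1$. A compatible splitting has $w_1$, $w_2$ or their product as its left or right factor. If $w_1,w_2$ commute, their product is reducible. Otherwise, by \eqref{wall}, at most one of them can be the left factor and at most one the right factor. So again there are at most four splittings.

In both cases each splitting contributes one chamber, or two chambers whose union has angle less than $\pi$ by Lemma \ref{flip}.

If $w$ has no children, it has rank two, and it is a rotation by $2\pi/m$ in a dihedral group of order $2m$. Modulo $\nabla_w$, the vectors $\nabla_a=2(1-a)y$, for the reflections $a\le w$, are a linear image of the vertices of a regular $m$-gon. The chambers are the cones over its edges, so they wind once.

In type $B_n$ with $\chi\ne\pi/2$, we vary $(\psi,\chi)$. The allowed parameters form a convex set which meets $\chi=\pi/2$. Property (P) holds throughout, and the cycle of trees does not change. The total angle is continuous, so it is still $2\pi$.

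\emph{A ridge with three factors.} Suppose that $c\notin N$ and that $c=w_1w_2w_3$ has three children. By Lemma \ref{flip}, each tile contributes an angle less than $\pi$. Crossing the side $\cS(w_1,w_2w_3)$ takes
\[
(g;\,w_1,w_2,w_3)\quad\text{to}\quad(gw_1;\,w_2,w_3,w_1^c).
\]
The elements $w_1w_2$, $w_2w_3$ and $w_3w_1^c$ are conjugate to the products of the three pairs in the factorisation $c=(cw_3c^{-1})(w_1w_2w_1^{-1})w_1$. So at most one of them is reducible. If none is, three crossings lead to $(gc;w_1^c,w_2^c,w_3^c)$, which is the starting point. Otherwise, after moving along the cycle, we may assume that $w_1$ and $w_2$ commute. The cycle then consists of the four tiles $g$, $gw_1$, $gw_1w_2$ and $gw_2$.

\emph{A ridge in a mirror.} Suppose that $c\notin N$ and that $c=av=va'$ has the single child $v$. By \eqref{ground}, the cell lies in the hyperplane $\Delta y\in M(v)$, which is the mirror of $R_a$. The identification of the normal plane in Lemma \ref{chambers} is $\dot y\mapsto-\Delta\dot y \bmod M(v)$, so it is complex linear. By \eqref{leaf}, $\lambda\bar\epsilon\eta+\bar\lambda\epsilon\eta'=0$, that is,
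\[
\eta'=e^{-2i(\phi_a-\psi)}\eta .
\]
By the proof of Lemma \ref{flip}, the two chambers of a tile sweep clockwise from $\eta$ to $\eta'$, through less than $2\pi$. So their total angle is $2\pi/p_a$. The successive tiles are $ga^j$, and the cycle closes after $p_a$ of them.
\end{proof}

\subsection{Tessellation around the truncation ridges}

\begin{prop}\label{trunc}
Let $a$ be a leaf of a tree and put $w=ca^{-1}$. Let $x$ be a generic point of $\B\cap\PP M(w)$ in the closure of the corresponding chamber. Then a lift of a meridian around $x$ which starts in that chamber is closed.
\end{prop}

\begin{proof}
Let $\cC_a\subset\cC$ be the union of the cones of the trees with leaf $a$. By (P), $z(T)\notin\PP M(w)$ for critical $T\in\cC_a$. As $z(T)\to x$ we have $t_a\to\infty$, while the other coefficients stay bounded because $x$ is generic. This also applies to the next chambers met by the lift, since they share panels tending to $x$.

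\emph{Restriction to the hyperplane.} On $M(w)$ we have $ay=y$ and $z=(1-w)y$. Move $a$ to the right end of the factorisation by Hurwitz moves, and delete it. Each node $u\ne a$ becomes an element $u'\le w$ with $q_u=q_{u'}$ on $M(w)$. Any limit of the forms $Q+T$ on $M(w)$ has kernel $x$. If $w$ were reducible, these forms would be block diagonal and $x$ would lie in one block, contrary to genericity. So $w$ is irreducible, and $\phi_w<\psi$.

Send $[a]$ to $0$, and send $[u]$ to the sum of the irreducible components of $u'$. By Lemma \ref{order} this defines a continuous map $\res:\cC_a\to\cC(w)$. The critical elements of $\cC(w)$ form a set of the same dimension as $\PP M(w)$. So only finitely many of them have kernel $x$, and each of these lies in the interior of a maximal cone. By connectedness, as the meridian shrinks, $\res T$ tends to a single such element along each part of the lift contained in one tile.

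\emph{The sides crossed.} Put $v=w^c$. On a side other than $\cS(w,a)$ and $\cS(a,v)$, the element $\res T$ has no term $[w]$. So only these two sides are crossed. In each of them, the limit of $\res T$ determines the panel. By \eqref{neg} that panel lies in the half hypersurface on which $Q(z_a,z-z_a)$ is real and negative, and this meets a small meridian once. So the lift crosses each of the two sides of a tile at most once. Crossing $\cS(w,a)$ takes the tile $g$ to the tile $gw$, which is entered through $\cS(a,v)$, and $\res\sigma T=w^{-1}(\res T)w$.

\emph{The angle in one tile.} Let $n_w$ be a nonzero vector $Q$-orthogonal to $M(w)$. Let $x_w\in M(w)$ be an eigenvector of $w$ for $e^{2i\phi_w}$. The function
\[
F(z)=Q(n_w,z)/Q(x_w,z)
\]
is holomorphic on $\B$ and cuts out the hyperplane, and $F\circ R_w$ is a constant multiple of $F$. The rays of $\cC_a$ that contain a critical element form a set which is star-shaped about $[c]$. So $\arg F(z(T))$ has a continuous branch $\vartheta(T)$ on it. In particular the lift cannot stay in one tile.

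On $\cS(w,a)$ the difference $\vartheta(T)-\vartheta(\sigma T)$ is constant modulo $2\pi$. The corresponding set of rays is star-shaped about $[w]+[a]$, so this difference is a constant $\delta$. To compute it, join the two sides through the critical elements
\[
t_c[c]+t[v]+t_a[a]\qquad\text{and}\qquad t_c[c]+t[w]+t_a[a],
\]
which meet at $t=0$, and let $t_a\to\infty$. Then $z(T)\to[x_w]$ and $t_c+t\to t^*$, where $\arg(\lambda+t^*)=\phi_w$.

Consider the row of $(Q+T)z=0$ belonging to the leaf $a$. It shows that $t_aF$ tends to a constant multiple of $\bar\lambda+t_c$ on the first part of the path, and of $\lambda+t_c$ on the second. The constants are nonzero, since otherwise $z(t^*[c])=[x_w]$, contrary to (P). As $t_c$ goes from $0$ to $t^*$ and back, each part contributes $\psi-\phi_w$. Thus $\delta=2(\psi-\phi_w)$.

\emph{Closing up.} With a suitable orientation, the lift passes successively through the tiles $gw^j$. After $e_wl_w$ of them it is in the starting tile, with the same limit of $\res T$. So it returns to the same panel and the same point. By then $\arg F$ has changed by $e_wl_w\delta$, which equals $2\pi$ by \eqref{ldef}. So the lift closes after one turn.
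\end{proof}

\subsection{Proof of Theorem \ref{main}}

By Propositions \ref{cells} and \ref{trunc}, every lift of a meridian is closed. So the covering $\pi$ of $\B\setminus\Gamma Z$ is trivial. Its total space is obtained from the connected manifold $X$ by removing a set of codimension at least two, so it is connected. Hence $\pi$ is a bijection over $\B\setminus\Gamma Z$. Distinct chambers of $X$ therefore have disjoint images, and the closures of these images cover $\B$.

If $g\in\hat\Gamma$ acts trivially on $\B$, it fixes every chamber of $X$. So it is a power of $c$, and it is trivial because $R_c$ has order $e_c$. This proves (d).

A power of $c$ which preserves a tree preserves its ordered splittings. It then commutes with all the leaves, so it is scalar. This proves (b). Part (c) follows from Lemmas \ref{chambers} and \ref{pairing} and from \eqref{side}, once we know that $D$ is open.

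For (a), let $T_0$ be critical with $t_c>0$. The fibres of $T\mapsto z(T)$ are finite. So $T_0$ has a compact neighbourhood in $\{t_c>0\}$ whose frontier is mapped outside a small ball $\Omega$ about $z(T_0)$. Over the connected set $\Omega\setminus Z$, this neighbourhood maps by a proper local homeomorphism with nonempty image, hence surjectively. By compactness it covers $\Omega$. So $T\mapsto z(T)$ is open on $\{t_c>0\}$.

Since $\pi$ is injective over a dense open set, this open map is injective, and distinct tiles give disjoint translates of $D$. Finally, $D$ is a manifold homeomorphic to the open cone on a finite complex, with vertex the ray $[c]$. It is therefore an increasing union of open balls, and so it is a ball \cite{Bro61}. Local finiteness is Lemma \ref{proper}. \qed

\section{Previously known cases and remaining cases}\label{known}

The 36 lattices of \cite{Pas16} for which $k$ is an integer are of type $B_3$, with the same $p$ and $k$. The Coxeter element is the map $J=R_1R_2A_1$ of that paper, of order three. The numbers $l_w$ in types $A_2$ and $B_2$ are its parameters $d$ and $l$. Our polyhedron differs from Pasquinelli's: it is invariant under $J$, and it has twelve sides.

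The other three lattices have $k=p/2$ with $p=5,7,9$. There $A_1$ is the square of a complex reflection of odd order $p$, and the group is of type $A_3$. Our polyhedron then has eight sides and a symmetry of order four, as does the one used for these groups in \cite{Pas16}. In both situations, the collapsing of vertices studied there corresponds here to the inequality $\phi_w\ge\psi$, under which the hyperplane $\PP M(w)$ misses $\B$.

For the exceptional lattices in $PU(2,1)$, polyhedra were obtained in \cite{DPP16,DPP21}. What Theorem \ref{main} adds in that dimension is a uniform description and a proof without a computer. The relations in part (d) are those predicted by the orbifold structure of \cite{CHL05}; see also \cite{Der20b}.

One would like a polyhedron of this kind for every exceptional lattice of \cite{CHL05}, and we have not obtained this. The cases left out are all arithmetic \cite{Der20a}. For the types $E_6$, $E_7$, $E_8$, $G_{33}$ and $G_{34}$, Theorem \ref{main} would apply as soon as (P) were known, but we do not know whether (P) holds. The lattices of type $F_4$ with two different orders of reflections, and those of type $G_{31}$, which is not generated by four reflections, lie outside the setting of Section \ref{space}.

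\end{document}
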